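\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathbb{C}\mathbb{H}}
\newcommand{\cm}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Almost $1/4$-pinched metrics on K\"ahler manifolds in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minemyer's theorem that, in every complex dimension $n\geq 2$, some compact K\"ahler manifolds carry almost negatively $1/4$-pinched Riemannian metrics without having the homotopy type of a locally symmetric manifold. The metric is obtained from the complex hyperbolic metric by shortening the circles around a branch locus. Its curvature is found by evaluating a quadratic polynomial at three points.
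\end{abstract}

\maketitle

\section{Introduction}

Gromov and Thurston \cite{GT} used branched covers to show that a closed manifold can have curvature arbitrarily close to $-1$ and still admit no hyperbolic metric. The corresponding model in K\"ahler geometry is complex hyperbolic space $\CH^n$, whose metric $\cm_n$ we normalize to have sectional curvatures in $[-4,-1]$. Hern\'andez \cite{Hernandez} and Yau and Zheng \cite{YZ} proved that, for $n \geq 2$, any Riemannian metric with curvatures in this interval on a compact K\"ahler $n$-manifold is complex hyperbolic. The following theorem of Minemyer says that their result fails for every slightly larger interval.

\begin{theorem}[{\cite[Theorem 1.1]{Min}}]\label{thm:main}
Let $n\geq 2$ and $\e>0$. There are compact K\"ahler manifolds of complex dimension $n$ which are not homotopy equivalent to any locally symmetric manifold, and which carry a Riemannian metric with all sectional curvatures in $(-4-\e,-1+\e)$.
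\end{theorem}

The purpose of this paper is to prove Theorem \ref{thm:main} more simply. As in \cite{Min}, the manifolds come from the following result of Stover and Toledo, which makes no assertion about pinching. A \emph{geodesic divisor} will mean a nonempty, closed, embedded, totally geodesic complex hypersurface, possibly disconnected.

\begin{theorem}[{\cite[Proposition 5.1 and the proof of Theorem 1.5]{ST}}]\label{thm:ST}
Let $n,k\geq 2$, let $\Gamma<\mathrm{PU}(n,1)$ be a torsion-free cocompact congruence arithmetic lattice of simple type, and let $N_0$ be a geodesic divisor in $M_0=\Gamma\backslash\CH^n$. Then some finite cover $M$ of $M_0$ has a $k$-fold cyclic cover $\pi:X\to M$ branched along the preimage $N$ of $N_0$. The space $X$ is a smooth projective variety, and it is not homotopy equivalent to a locally symmetric manifold.
\end{theorem}

Here $\pi$ is unramified over $M\setminus N$. If $(z,w)$ are local holomorphic coordinates on $M$ with $N=\{w=0\}$, then $X$ has holomorphic coordinates $(z,\zeta)$ in which $\pi(z,\zeta)=(z,\zeta^k)$.

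Negatively curved K\"ahler metrics on such covers were constructed by Zheng \cite{Zheng} and by Guenancia and Hamenst\"adt \cite{GH}. The only earlier construction of an almost $1/4$-pinched metric on them that we know of is the one in \cite{Min}, which is used again in \cite{Min2}. It has three stages. The horizontal distribution about the branch locus is deformed to an integrable one, the angle is increased, and the first deformation is then undone. Its estimates rest on formulas for every component of the curvature tensor, adapted from Belegradek \cite{Bel}. Our proof needs neither of the two deformations, and it does not use these formulas.

\subsection*{Outline of the construction}
Let $r$ be the distance to $N$ and let $J$ be the complex structure. For a positive function $s=s(r)$, the metric
\begin{equation}\label{eqn:intrinsic}
g_s=\cm_n-(1-s^2)\,(dr\circ J)^2
\end{equation}
multiplies the lengths of the circles around $N$ by $s$ and leaves the orthogonal directions alone. We let $s$ increase slowly from $1/k$ near $N$ to $1$ far from $N$. The cone angle along $N$ is then $2\pi/k$, which becomes $2\pi$ in $X$.

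The main point is that, for every \emph{constant} $s\in(0,1]$, all curvatures of $g_s$ lie in $[-4,-1]$. In a suitable frame the curvature is a quadratic polynomial in $s$. Its values at $s=\pm1$ are those of $\CH^n$, and its value at $s=0$ is that of an ordinary warped product. These three values determine it.

\begin{remark}
Changing the angle slowly is the original method of \cite{GT}, and \cite[Remark 1.2]{Min} argues that this method fails in the complex setting. The calculation there amounts to letting $s$ run from $1$ to $k$, and pinching does fail for $s>1$. But the pullback of $\cm_n$ is the metric that we must reach at the \emph{outer} end of the tube, so the relevant range is $1/k\leq s\leq 1$. Put differently, the normal bundle of the ramification locus in $X$ is a $k$-th root of that of $N$, and so it has only $1/k$ of the curvature.
\end{remark}

Other ingredients also have precedents. Lemma \ref{lem:pinching} is an exact version, valid for all $r$, of the estimate for large $r$ in \cite[Lemma 2.3]{Min}, whose proof completes the same square. The warped product at $s=0$ is the metric called $g_I$ there, although for us it is only a device for evaluating a polynomial. Scaling the fibers of a submersion is the classical canonical variation \cite[Section 9.G]{Besse}, and Farrell and Jones \cite{FJ} made a related almost $1/4$-pinched deformation of $\cm_n$ about a point.

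\section{Rescaled complex hyperbolic metrics in polar coordinates}

\subsection{The metric $g_s$ in polar coordinates about $\CH^{n-1}$}
View $\CH^n$ as the unit ball in $\C^{n-1}\times\C$ with coordinates $(z,w)$, and let $H=\{w=0\}\cong\CH^{n-1}$. Write
\[
w=\sqrt{1-|z|^2}\,\tanh(r)\,e^{i\theta},\qquad h=\cosh r,\qquad v=\sinh r\cosh r.
\]
Recall that $\cm_n=\langle d\xi,d\xi\rangle+|\langle d\xi,\xi\rangle|^2$, where $\xi$ is any lift to $\C^{n,1}$ with $\langle \xi,\xi\rangle=-1$. Take $\xi=(\cosh(r)\,\eta,\ \sinh(r)\,e^{i\theta})$ with $\eta=(1,z)/\sqrt{1-|z|^2}$, and define a real $1$-form $\alpha$ on $H$ by $\langle d\eta,\eta\rangle=i\alpha$. Then
\begin{align*}
\langle d\xi,d\xi\rangle&=dr^2+\cosh^2(r)(\cm_{n-1}-\alpha^2)+\sinh^2(r)\,d\theta^2,\\
\langle d\xi,\xi\rangle&=i\left(\cosh^2(r)\,\alpha+\sinh^2(r)\,d\theta\right),
\end{align*}
which gives the familiar expression $\cm_n=dr^2+h^2\cm_{n-1}+v^2(d\theta+\alpha)^2$. In particular $r$ is the distance to $H$, and $J\partial_r=\partial_\theta/v$. So on $\CH^n\setminus H$ the metric \eqref{eqn:intrinsic} is
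\begin{equation}\label{eqn:polar}
g_s=dr^2+h^2\cm_{n-1}+s^2v^2(d\theta+\alpha)^2 .
\end{equation}
For the moment we allow $s$ to be any nowhere zero smooth function of $r$.

Fix an orthonormal frame $X_1,\dots,X_{2n-2}$ on $H$ with $X_{2i}=JX_{2i-1}$, and write $[X_i,X_j]=\sum_l b_{ij}^lX_l$. An orthonormal frame for $g_s$ is
\[
Y_i=\frac{X_i-\alpha(X_i)\partial_\theta}{h}\quad(i\leq 2n-2),\qquad Y_{2n-1}=\partial_r,\qquad Y_{2n}=\frac{\partial_\theta}{sv}.
\]
For $i,j\leq 2n-2$ its brackets are $[Y_i,Y_{2n}]=0$ and
\begin{equation}\label{eqn:brackets}
\begin{aligned}
{}[Y_i,Y_j]&=\frac1h\sum_l b_{ij}^lY_l-s\tanh(r)\,d\alpha(X_i,X_j)\,Y_{2n},\\
[Y_{2n-1},Y_i]&=-\tanh(r)\,Y_i,\\
[Y_{2n-1},Y_{2n}]&=-\left(2\coth(2r)+s'/s\right)Y_{2n}.
\end{aligned}
\end{equation}
In terms of the structure functions $f_{abc}=g_s([Y_a,Y_b],Y_c)$, Koszul's formula reads $2g_s(\nabla_{Y_a}Y_b,Y_c)=f_{abc}-f_{bca}+f_{cab}$. We need only the following consequence.
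\begin{itemize}
\item[$(*)$] Each component of the curvature tensor is a universal linear form in the derivatives $Y_e(f_{abc})$ plus a universal quadratic form in the $f_{abc}$.
\end{itemize}
The $f_{abc}$ depend only on $(z,r)$. On such functions $Y_i$, $Y_{2n-1}$ and $Y_{2n}$ act as $X_i/h$, $\partial_r$ and $0$, whatever $s$ and $\alpha$ may be.

\subsection{The Pinching Lemma for constant $s$}

\begin{lemma}\label{lem:pinching}
If $s\in(0,1]$ is constant, then every sectional curvature of $g_s$ lies in $[-4,-1]$.
\end{lemma}

\begin{proof}
Fix a point of $\CH^n\setminus H$ and orthonormal vectors $A,B\in\R^{2n}$. For constant $s\neq0$, let $K(s)$ be the $g_s$-curvature of the plane spanned by $\sum A_aY_a$ and $\sum B_aY_a$. The structure functions \eqref{eqn:brackets} are affine in $s$. By $(*)$, $K(s)$ is therefore a polynomial in $s$ of degree at most two.

Put $p_{ab}=A_aB_b-A_bB_a$, so that $\sum_{a<b}p_{ab}^2=1$, and set
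\[
x=\sum_{i=1}^{n-1}p_{2i-1,2i},\qquad y=p_{2n-1,2n},\qquad m=\sum_{i\leq 2n-2}p_{i,2n}^2,\qquad P=\sum_{i<j\leq 2n-2}p_{ij}^2 .
\]
The value of the standard K\"ahler form on two vectors is at most the area of the parallelogram that they span. In $\C^n$ this gives $(x+y)^2\leq1$, and in $\C^{n-1}$ it gives $x^2\leq P$. Hence
\begin{equation}\label{eqn:constraints}
(x+y)^2\leq 1\qquad\text{and}\qquad x^2+y^2+m\leq 1.
\end{equation}

\emph{The values at $s=\pm1$.} In both cases $g_s=\cm_n$, for which an orthonormal pair $U,V$ spans a plane of curvature $-1-3\,\cm_n(JU,V)^2$ \cite[Section IX.7]{KN}. When $s=1$ we have $Y_{2n}=JY_{2n-1}$. We also have $Y_{2i}=JY_{2i-1}$ for $i<n$, because the projection $(z,w)\mapsto z$ is holomorphic and these vectors are orthogonal to its fibers. Passing to $s=-1$ only reverses $Y_{2n}$. Thus
\[
K(\pm1)=-1-3(x\pm y)^2 .
\]

\emph{The value at $s=0$.} For constant $s$, the brackets \eqref{eqn:brackets} involve $s$ and $\alpha$ only through the product $s\,d\alpha$. Setting $s=0$ in the polynomial therefore has the same effect as setting $\alpha=0$ and $s=1$ in \eqref{eqn:polar}. The resulting metric is the warped product $(dr^2+v^2d\theta^2)+h^2\cm_{n-1}$. The standard formula for the curvature of a warped product \cite[Section 7]{BO} gives
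\begin{align*}
K(0)&=-\frac{P+3x^2+(h')^2P}{h^2}-\frac{h''}{h}\sum_{i\leq 2n-2}p_{i,2n-1}^2-\frac{h'v'}{hv}\,m-\frac{v''}{v}\,y^2\\
&=-1-3y^2-\frac{3x^2}{\cosh^2r}-m\tanh^2r,
\end{align*}
where we used $1+(h')^2=h^2$, $h''=h$, $h'v'/(hv)=1+\tanh^2r$ and $v''=4v$.

\emph{Conclusion.} We obtain
\begin{equation}\label{eqn:K}
K(s)=-1-3(y+sx)^2-(1-s^2)\left(\frac{3x^2}{\cosh^2r}+m\tanh^2r\right),
\end{equation}
since both sides have degree at most two in $s$ and they agree at $s=0,\pm1$. For $0<s\leq1$ it follows from \eqref{eqn:K} and \eqref{eqn:constraints} that
\begin{align*}
0\leq -1-K(s)&\leq 3(y+sx)^2+(1-s^2)(3x^2+m)\\
&=3s(x+y)^2+(1-s)\left(3x^2+3y^2+(1+s)m\right)\\
&\leq 3s+3(1-s)=3. \qedhere
\end{align*}
\end{proof}

\subsection{Slowly varying $s$}

\begin{lemma}\label{lem:slow}
Given $n$ and $\e>0$, there is $\delta>0$ with the following property. Suppose that $s:(0,\infty)\to(0,1]$ is smooth, is constant on $(0,1]$, and satisfies $|(\log s)'|\leq\delta$ and $|(\log s)''|\leq\delta$. Then every sectional curvature of $g_s$ lies in $(-4-\e,-1+\e)$.
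\end{lemma}

\begin{proof}
Lemma \ref{lem:pinching} covers $r<1$, so consider a point with $r=r_0\geq1$. The holomorphic isometries of $\CH^n$ that preserve $H$ act transitively on $H$, and they preserve $g_s$ by \eqref{eqn:intrinsic}. We may thus assume that $z=0$.

Compare $g_s$ at this point with $g_{s_0}$, where $s_0$ is the constant $s(r_0)$. Since $s_0\leq 1\leq r_0$, the structure functions of $g_{s_0}$ at the point are bounded independently of $s_0$ and $r_0$. By \eqref{eqn:brackets}, replacing $s_0$ with $s$ changes their values only by $(\log s)'$. It changes their derivatives along the frame only by $(\log s)''$ and by $s'\tanh(r)\,d\alpha(X_i,X_j)$, and $|s'|\leq\delta$. So by $(*)$, when $\delta\leq1$, the components of the two curvature tensors differ by at most $C\delta$, where $C$ depends only on $n$ and the fixed frame $(X_i)$. Now apply Lemma \ref{lem:pinching} to $g_{s_0}$ and take $\delta$ small.
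\end{proof}

\section{Wide tubes and the almost pinched metric on the branched cover}

\subsection{Geodesic divisors with a large normal injectivity radius}
The function $s$ needs room in which to vary. The next lemma is known (compare \cite[Section 3]{GH}). We include a proof by a standard congruence argument, of the kind used by Millson \cite{Millson}.

\begin{lemma}\label{lem:tube}
For all $n\geq2$ and $R>0$ there is a pair $(M_0,N_0)$ as in Theorem \ref{thm:ST} such that distinct lifts of $N_0$ to $\CH^n$ are more than $2R$ apart.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $\mathbb Q(i,\sqrt2)$, and let $\tau$ be the automorphism that fixes $i$ and negates $\sqrt2$. Model $\CH^n$ on the Hermitian form
\[
\langle a,a\rangle=-\sqrt2\,|a_0|^2+|a_1|^2+\dots+|a_n|^2,
\]
whose $\tau$-conjugate is positive definite. For an integer $q\geq3$, let $\Gamma$ consist of the matrices over $\mathcal O$ that preserve this form and are congruent to the identity modulo $q$. This group is torsion-free, and it embeds in $\mathrm{PU}(n,1)$ as a cocompact lattice \cite{BHC}. By definition it is a congruence arithmetic lattice of simple type.

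Let $e=(0,\dots,0,1)$, so that $H$ corresponds to $e^\perp$. Suppose that $\gamma\in\Gamma$ and $\gamma H\neq H$, and let $t=\langle\gamma e,e\rangle\in1+q\mathcal O$. For the definite form, $\tau(\gamma e)$ and $e$ are distinct unit vectors with inner product $\tau(t)$. Hence $|\tau(t)|\leq1$ and $t\neq1$. The nonzero algebraic integer $(t-1)/q$ has norm at least $1$, so
\[
q^2\leq|t-1|\,|\tau(t)-1|\leq2|t-1|.
\]
Thus $|t|\geq q^2/2-1>1$. By the distance formula for complex hyperplanes \cite[Section 3.3]{Goldman}, in our normalization $\cosh \operatorname{dist}(H,\gamma H)=|t|$. So for large $q$ the distinct $\Gamma$-translates of $H$ are more than $2R$ apart. Their union projects to the required geodesic divisor $N_0$ in $M_0=\Gamma\backslash\CH^n$.
\end{proof}

\subsection{The metric on $X$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix any $k\geq2$ and take $\delta$ from Lemma \ref{lem:slow}. For $R$ large there is a smooth function $s:(0,\infty)\to[1/k,1]$ which satisfies the bounds of that lemma, with $s=1/k$ for $r\leq1$ and $s=1$ for $r\geq R-1$. Apply Lemma \ref{lem:tube} with this $R$, and then Theorem \ref{thm:ST}. We obtain a branched cover $\pi:X\to M$ such that $X$ is compact, K\"ahler, and not homotopy equivalent to a locally symmetric manifold.

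The divisors $N$ and $N_0$ have the same preimage in $\CH^n$, so the $R$-tube about $N$ is embedded in $M$. Formula \eqref{eqn:intrinsic} therefore defines a smooth metric $g_s$ on $M\setminus N$, equal to $\cm_n$ where $r\geq R-1$. Its curvatures lie in $(-4-\e,-1+\e)$ by Lemma \ref{lem:slow}, and in $[-4,-1]$ near $N$ by Lemma \ref{lem:pinching}.

It remains to pull $g_s$ back so that it is smooth across $\pi^{-1}(N)$. Near a point of $N$ use the ball coordinates $(z,w)$, so that $\pi(z,\zeta)=(z,\zeta^k)$, and write $\zeta=(1-|z|^2)^{1/(2k)}\rho e^{i\phi}$. Then $(z,\rho e^{i\phi})$ are smooth coordinates on $X$, in which $\pi$ is given by $\tanh r=\rho^k$ and $\theta=k\phi$.

Choose an increasing diffeomorphism $\psi$ of $(0,R)$ which equals $(\tanh r)^{1/k}$ near $0$ and equals $r$ near $R$. Let $F$ be the diffeomorphism of $M\setminus N$ that slides each point of the tube along its normal geodesic from distance $r$ to distance $\psi(r)$, and that fixes all other points. On $X\setminus\pi^{-1}(N)$ define
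\[
g=(F\circ\pi)^*g_s .
\]
This metric is locally isometric to $g_s$. Near $\pi^{-1}(N)$ the map $F\circ\pi$ is given by $r=\rho$ and $\theta=k\phi$, and $s=1/k$. So \eqref{eqn:polar} becomes
\[
g=\left(d\rho^2+v(\rho)^2d\phi^2\right)+\cosh^2(\rho)\,\cm_{n-1}+\frac2k\,v(\rho)^2\,d\phi\;\alpha+\frac1{k^2}\,v(\rho)^2\alpha^2 .
\]
The term in parentheses is the metric of $\CH^1$ in normal coordinates. The functions $\cosh^2\rho$ and $v(\rho)^2$ and the form $v(\rho)^2d\phi$ are smooth in $\rho e^{i\phi}$, and the last two vanish at $\rho=0$. Hence $g$ extends to a smooth Riemannian metric on $X$. By continuity its curvatures along $\pi^{-1}(N)$ lie in $[-4,-1]$, so all of its sectional curvatures lie in $(-4-\e,-1+\e)$.
\end{proof}

\end{document}
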